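# Product formulas for all quartic oscillators and for polynomial potentials of every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truong, and later Hallnäs and Langmann, found a product formula for the eigenfunctions of an even quartic oscillator. We extend it to every quartic potential and every complex energy, with an explicit symmetric kernel. With normalisation at the appropriate end of the line, the kernel is positive for every real single-well quartic. This condition is asymptotically sharp as the asymmetry grows. We also prove an explicit product formula for polynomial potentials of every degree. In degrees $2g+1$ and $2g+2$, it expresses a product of $g+1$ values of a solution as an integral of products of $g$ values.

## 1. Introduction and results

### 1.1. Previous results

Let $\psi_k$ be the eigenfunctions of $-d^2/dx^2+4x^4+4bx^2$ on $\mathbb R$, where $b\in\mathbb R$, normalised by $\psi_k(x)\sim x^{-1}e^{-2x^3/3-bx}$ as $x\to+\infty$. Up to scaling, the main theorem of Hallnäs and Langmann [HL] states that

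$$
\psi_k(x)\psi_k(y)=\int_{\mathbb R}2e^{2xyz}\operatorname{Ai}(x^2+y^2+z^2+b)\,\psi_k(z)\,dz. \tag{1}
$$

It also states that the kernel is positive for $b>a_1$, where $a_1=-2.338\ldots$ is the largest zero of $\operatorname{Ai}$.

Truong [T1, T2] had obtained (1) up to $k$-dependent constants, together with a version including a centrifugal term. Ganor [G] recently studied the associated commuting integral operators and multivariable analogues. Integral equations for functions of Heun class are treated by Kazakov and Slavyanov [KS].

Kontsevich and Odesskii [KO] introduced a general framework of multiplication kernels, including "generalized products" from $g+1$ factors to $g$. Their setting is algebraic or formal, and their main explicit examples concern equations with regular singular points.

To my knowledge, the following results are new.

- **Theorem 1** removes from (1) the assumptions that the potential is even, that it is real, and that the energy is an eigenvalue.
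- **Theorem 2** describes the positivity region of the new kernel and determines its boundary asymptotically, with an additive error tending to zero.
- **Theorem 3** gives an explicit convergent formula, of the shape proposed in [KO], for every polynomial potential. In degrees at least five it has more than two factors, and no positivity is claimed.

We use the following standard asymptotics [HS, S]. Let $Q$ be a complex polynomial of degree $m\ge3$ with positive leading coefficient. Expand $\sqrt{Q(x)}$ in descending powers, discard the terms integrable at infinity, and let $\Lambda_Q$ be the termwise primitive of the rest. Then $\psi''=Q\psi$ has two solutions asymptotic to

$$
x^{-m/4}e^{\mp\Lambda_Q(x)}\qquad(x\to+\infty), \tag{2}
$$

and these relations may be differentiated once. Put $\omega_Q=x^{-m/4}e^{-\Lambda_Q}$. The unique solution asymptotic to $\omega_Q$ is called *subdominant*.

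### 1.2. All quartic potentials

After an affine change of variable and a shift of the energy, every quartic Schrödinger equation takes the form

$$
H\psi:=-\psi''+V\psi=E\psi,\qquad V(x)=(2x^2+b)^2+4\alpha x. \tag{3}
$$

For a real potential with positive leading coefficient the change of variable is real. The reflection $x\mapsto-x$ then allows us to arrange $\alpha\ge0$.

Put $W(x)=\frac23x^3+bx$. The subdominant solution $\psi_E$ of (3) satisfies

$$
\psi_E(x)\sim\omega(x):=x^{-1-\alpha}e^{-W(x)}\qquad(x\to+\infty).
$$

The number $E$ is an eigenvalue if $\psi_E$ also tends to zero at $-\infty$.

For $\sigma\in\mathbb R$ and $\alpha,\xi\in\mathbb C$, define

$$
F_\alpha(\sigma,\xi)=\frac1{2\pi i}\int_{\rho-i\infty}^{\rho+i\infty}e^{t^3/3-\xi t}(t+\sigma)^{-\alpha}\,dt,\qquad \rho>\max(0,-\sigma), \tag{4}
$$

using the principal branch. The integrand has Gaussian decay, the integral is independent of $\rho$, and $F_0(\sigma,\xi)=\operatorname{Ai}(\xi)$. Our kernel is

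$$
K(x,y,z)=2^{1+\alpha}e^{2xyz}\,F_\alpha(x+y+z,\;x^2+y^2+z^2+b). \tag{5}
$$

It is symmetric in $x,y,z$ and independent of $E$.

**Theorem 1.** *Let $b,\alpha,E\in\mathbb C$. For all real $x,y$ with $x+y>0$,*

$$
\psi_E(x)\psi_E(y)=\int_{\mathbb R}K(x,y,z)\,\psi_E(z)\,dz, \tag{6}
$$

*with absolute convergence. If $E$ is an eigenvalue, the same holds for all real $x,y$.*

Formula (1) is the case in which $\alpha=0$, $b$ is real and $E$ is an eigenvalue.

For real $b$ and $\alpha\ge0$, the formula $V'(x)=4(4x^3+2bx+\alpha)$ shows that

$$
V\text{ has only one local minimum}\iff b\ge-\tfrac32\alpha^{2/3}\iff V'\ge0\text{ on }[0,\infty). \tag{7}
$$

**Theorem 2.** *Let $b,\alpha\in\mathbb R$.*

1. *If $\alpha<0$, then $K$ takes negative values.*
2. *If $\alpha\ge0$, then $K>0$ on $\mathbb R^3$ whenever $b>a_1$ or $b\ge-\frac32\alpha^{2/3}$.*
3. *There is a nonincreasing function $b_*:[0,\infty)\to\mathbb R$ such that, for $\alpha\ge0$, we have $K\ge0$ on $\mathbb R^3$ if and only if $b\ge b_*(\alpha)$. It satisfies $b_*(0)=a_1$ and*

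$$
b_*(\alpha)=-\tfrac32\alpha^{2/3}+O(\alpha^{-1/12})\qquad(\alpha\to\infty).
$$

**Corollary.** *Let $\alpha\ge0$ and $b\ge b_*(\alpha)$. Let $\psi_0,\psi_1,\ldots$ be the subdominant eigenfunctions in order of increasing energy, and put $p_k=\psi_k/\psi_0$. There are probability measures $\mu_{x,y}$, independent of $k$, with*

$$
p_k(x)p_k(y)=\int p_k\,d\mu_{x,y}.
$$

*Moreover, $|\psi_k|\le\psi_0$ on $\mathbb R$ for every $k$.*

*Proof.* The ground state $\psi_0$ is positive. By (6) we can take

$$
d\mu_{x,y}(z)=\frac{K(x,y,z)\psi_0(z)}{\psi_0(x)\psi_0(y)}\,dz.
$$

By (2) and its reflection, $p_k$ has finite limits at $\pm\infty$, so it is bounded. Taking $x=y$ gives $\|p_k\|_\infty^2\le\|p_k\|_\infty$. ∎

Thus every single-well quartic oscillator has the hypergroup property in the sense of [BH], with the distinguished point at infinity.

### 1.3. Every degree

Fix $g\ge1$ and a complex polynomial $Q(X)=\sum_{j=0}^{2g+2}Q_jX^j$. We allow $Q_{2g+2}=0$.

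For a Laurent series $f$ in $X^{-1}$, let $[f]_+$ be its polynomial part and $\operatorname{res}f$ its coefficient of $X^{-1}$. Square roots of monic series are taken monic. For a monic polynomial $P$ of degree $2g+2$, define

$$
\begin{aligned}
S(t,P)&=\sum_{k\ge0}\binom{1/2}{k}\frac{2t^{2k-1}}{1-2k}\operatorname{res}\bigl(Q^kP^{1/2-k}\bigr),\\
G(t,P)&=(1+Q_{2g+2}t^2)^{-(g+3)/4}\,e^{S(t,P)}.
\end{aligned} \tag{8}
$$

The residues involve $Q/P=Q_{2g+2}+O(X^{-1})$ only through order $X^{-g-2}$. So only the first $g+3$ terms in the binomial expansion of $(Q/P)^k$ contribute. The series therefore converges for $t\ne0$ with $|Q_{2g+2}t^2|<1$, and its sum is a polynomial in the coefficients of $P$.

For the same reason, **$G$ is independent of $Q_0,\ldots,Q_{g-1}$**. In particular, it is independent of the energy.

Given $a,x_0,\ldots,x_g\in\mathbb C$, put

$$
N(X)=(X-a)\prod_{i=0}^g(X-x_i).
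$$

For $\gamma\in\mathbb C$ and $\epsilon=(\epsilon_2,\ldots,\epsilon_g)\in\mathbb C^{g-1}$, define a monic polynomial of degree $g$ by

$$
q_{\gamma,\epsilon}=\Biggl[\frac{X^{g+1}}{X-\gamma}\Bigl(R+\sum_{k=2}^g\epsilon_kX^{-k}\Bigr)^2\Biggr]_+,
\qquad R=\sqrt{\frac{N(X)}{X^{g+1}(X-\gamma)}}. \tag{9}
$$

Let

$$
\mathcal E=\{\zeta\in\mathbb C^{g-1}:\zeta_{g+2-k}=\overline{\zeta_k}\text{ for }2\le k\le g\}.
$$

This is a real vector space of dimension $g-1$. Normalise its Lebesgue measure by $\int_{\mathcal E}e^{-|\zeta|^2}d\zeta=1$. For $g=1$ it is a point of mass one.

Finally, let $\varphi(x,a)$ be the solution of $\psi''=Q\psi$ with value $0$ and derivative $1$ at $x=a$.

**Theorem 3.** *For every solution $\psi$ of $\psi''=Q\psi$ and all $a,x_0,\ldots,x_g\in\mathbb C$,*

$$
\varphi(x_0,a)\prod_{i=1}^g\psi(x_i)
=\int_a^{x_0}\!\int_{\mathcal E}\Biggl(\oint G\bigl(\tau^2,Nq_{\gamma,\tau\zeta}\bigr)\prod_{j=1}^g\psi(y_j)\,\frac{d\tau}{2\pi i\tau}\Biggr)d\zeta\,d\gamma. \tag{10}
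$$

*Here $y_1,\ldots,y_g$ are the roots of $q_{\gamma,\tau\zeta}$, the $\tau$-contour is a small positively oriented circle about $0$, and $\gamma$ runs over a segment. The expression in parentheses is $O(e^{-|\zeta|^2/2})$, so the outer integrals converge absolutely.*

*Denote the right side of (10) by $I_a$. Then*

$$
\prod_{i=0}^g\psi(x_i)=\psi'(a)I_a-\psi(a)\,\partial_aI_a. \tag{11}
$$

*If $Q$ has degree $2g+1$ or $2g+2$ and positive leading coefficient, and $\psi$ is subdominant, then also*

$$
\prod_{i=0}^g\psi(x_i)=\lim_{a\to+\infty}2\omega_Q'(a)\,I_a. \tag{12}
$$

The elementary function $\omega_Q$ in (12) is again independent of $Q_0,\ldots,Q_{g-1}$. For $g=1$, that is, for all cubic and quartic potentials, (10) reads

$$
\varphi(x,a)\psi(y)=\frac12\int_{y-x+a}^{y+x-a}\Biggl(\oint\frac{e^{S(t,P)}}{1+Q_4t^2}\frac{dt}{2\pi it}\Biggr)\psi(z)\,dz,
$$

where $P=(X-a)(X-x)(X-y)(X-z)$.

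## 2. Proof of Theorem 1

As in [HL], we show that the integral solves the differential equation and then identify it by its asymptotics. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in $x,y,z$, and put $r=(x^2+y^2+z^2)^{1/2}$. Constants $C$ may change from line to line.

**Lemma 1.** $H_xK=H_yK=H_zK$.

*Proof.* With $w=t+e_1$, we have

$$
\tfrac13t^3-(r^2+b)t+2xyz=W(x)+W(y)+W(z)+\phi,
$$

where

$$
\phi=\tfrac13w^3-e_1w^2+(2e_2-b)w.
$$

Thus $K$ is a constant multiple of

$$
e^{W(x)+W(y)+W(z)}\int w^{-\alpha}e^{\phi}\,dw.
$$

The vertical contour can be kept fixed locally in $(x,y,z)$.

Put $p=2e_1w-w^2$. Then $\phi_x=p-2wx$, $\phi_{xx}=0$ and $\phi_w=2e_2-b-p$. Using $x^3=e_1x^2-e_2x+e_3$, we find

$$
\begin{aligned}
-e^{-W(x)-\phi}H_xe^{W(x)+\phi}
&=\phi_x^2+(4x^2+2b)\phi_x+4(1-\alpha)x\\
&=(p^2+2bp-8we_3)+4x\,(w\phi_w+1-\alpha).
\end{aligned}
$$

The first bracket is symmetric in $x,y,z$. The second contributes a multiple of $\int\partial_w(w^{1-\alpha}e^\phi)\,dw=0$. ∎

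**Convergence.** Whenever $r>0$ and $r+e_1>0$, we may take $\rho=r$ in (4). This gives

$$
K=\frac{2^\alpha}{\pi}e^{2xyz-W(r)}J,\qquad
J=\int_{\mathbb R}e^{-r\tau^2-i\tau^3/3-ib\tau}(r+e_1+i\tau)^{-\alpha}\,d\tau. \tag{13}
$$

To estimate derivatives of $K$, we differentiate with the contour fixed and then move the contour. This only inserts a polynomial in $x,y,z,t$ and $(t+e_1)^{-1}$ into the integrand.

Let $(x,y)$ range over a compact subset of $\{x+y>0\}$. Then $r+e_1\ge x+y$ is bounded away from zero, and

$$
W(r)=W(|z|)+|z|(x^2+y^2)+O(1).
$$

Hence $K$ and each of its derivatives are

$$
O\Bigl(|z|^C\exp\bigl(-\operatorname{Re}W(|z|)-|z|(x\mp y)^2\bigr)\Bigr)\qquad(z\to\pm\infty).
$$

By (2) and its reflection, $\psi_E$ and $\psi_E'$ are bounded at $+\infty$ and are $O(|z|^Ce^{\operatorname{Re}W(|z|)})$ at $-\infty$. Therefore

$$
I(x,y):=\int_{\mathbb R}K(x,y,z)\psi_E(z)\,dz
$$

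converges absolutely for $x+y>0$. We may differentiate under the integral and integrate by parts in $z$ without boundary terms. Lemma 1 then gives

$$
H_xI=EI\qquad(x+y>0). \tag{14}
$$

**Identification.** Fix $y>0$ and let $x\to+\infty$. Substituting $z=y+u/\sqrt x$ and using (13), we get

$$
\frac{I(x,y)}{\omega(x)}=\frac{2^\alpha}{\pi}\int_{\mathbb R}x^{\alpha+1/2}J\;e^{2xyz-W(r)+W(x)}\,\psi_E(z)\,du. \tag{15}
$$

For fixed $u$,

$$
x^{\alpha+1/2}J\to2^{-\alpha}\sqrt\pi,\qquad 2xyz-W(r)+W(x)=-u^2+O(1/x).
$$

We now find an integrable majorant. For $x\ge1$ we have $r\ge x$ and $1\le(r+e_1)/x\le2+2y+2|z|$. Hence

$$
|x^{\alpha+1/2}J|\le C(1+|z|)^C.
$$

Also $0\le r-x\le y+|z|$, and

$$
r^3\ge x^3+\tfrac32x(y^2+z^2),\qquad
r^3\ge(x^2+y^2)^{3/2}+|z|^3\ge x^3+\tfrac32xy^2+|z|^3.
$$

For $z\ge0$, use the first inequality and $|\psi_E(z)|\le C$. For $z<0$, use the second and $|\psi_E(z)|\le Ce^{2|z|^3/3+C|z|}$. The integrand in (15) is then bounded in modulus by

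$$
Ce^{C|z-y|-x(z-y)^2}\quad(z\ge0),\qquad
Ce^{C|z-y|-xy|z-y|}\quad(z<0).
$$

For large $x$, both bounds are at most $Ce^{-|u|}$. Dominated convergence gives $I(x,y)/\omega(x)\to\psi_E(y)$.

By (14) and (2), it follows that $I(x,y)=\psi_E(x)\psi_E(y)$ for $y>0$ and $x>-y$. By symmetry in $x$ and $y$, this holds whenever $x+y>0$.

**Eigenvalues.** Let $(x,y)$ range over any compact subset of $\mathbb R^2$. In (4) take $\rho=r+M$, where $M\ge1$ is a constant with $M+x+y\ge1$ on this set. Since

$$
\tfrac13\rho^3-\rho r^2=-\tfrac23r^3+M^2r+\tfrac13M^3,
$$

the kernel and its derivatives are $O(e^{-2|z|^3/3+C|z|})$.

If $E$ is an eigenvalue, then $\psi_E$ and $\psi_E'$ are bounded on $\mathbb R$. So $I$ converges absolutely and satisfies $H_xI=EI$ on all of $\mathbb R^2$. For each $y$, the solutions $I(\cdot,y)$ and $\psi_E(y)\psi_E$ agree on $(-y,\infty)$, hence everywhere. ∎

## 3. Proof of Theorem 2

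For real parameters, $F_\alpha$ is real. The pair $(\sigma,\xi)=(e_1,r^2+b)$ ranges over exactly

$$
\Omega_b=\{(\sigma,\xi)\in\mathbb R^2:\xi\ge b+\sigma^2/3\}.
$$

Define, initially as an extended real number,

$$
b_*(\alpha)=\sup\{\xi-\sigma^2/3:F_\alpha(\sigma,\xi)<0\}. \tag{16}
$$

The set where $F_\alpha<0$ is open, so the supremum is not attained. Thus $K\ge0$ if and only if $b\ge b_*(\alpha)$. Since $F_0=\operatorname{Ai}$, we have $b_*(0)=a_1$.

### Step 1. Monotonicity

Euler's gamma integral and Fubini's theorem give

$$
F_{\alpha+\delta}(\sigma,\xi)=\frac1{\Gamma(\delta)}\int_0^\infty s^{\delta-1}e^{-\sigma s}F_\alpha(\sigma,\xi+s)\,ds\qquad(\delta>0). \tag{17}
$$

The set $\Omega_b$ is stable under increasing $\xi$, so $b_*$ is nonincreasing. Starting from $F_0$, (17) also shows that $K>0$ when $\alpha\ge0$ and $b>a_1$.

### Step 2. Single wells

Assume (7). If $\alpha\le1$, then $b\ge-3/2>a_1$ and Step 1 applies. So let $\alpha>1$.

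*The case $\sigma<0$.* Aspnes' formula [A], also quoted in [HL, Appendix A], states that

$$
\int_0^\infty s^{-1/2}\operatorname{Ai}(\xi+s)\,ds=2^{2/3}\pi\operatorname{Ai}(2^{-2/3}\xi)^2.
$$

Hence $F_{1/2}(0,\cdot)$ is nonnegative with isolated zeros. By (17), $F_1(0,\xi)=\int_\xi^\infty\operatorname{Ai}>0$ for every real $\xi$. Integration by parts gives

$$
F_1(\sigma,\xi)=F_1(0,\xi)-\sigma\int_0^\infty e^{-\sigma s}F_1(0,\xi+s)\,ds>0.
$$

One more application of (17) gives $F_\alpha(\sigma,\xi)>0$.

*The case $\sigma\ge0$.* We use a hyperbolic maximum principle, a classical tool for generalised translations (see [BH]). By symmetry we may assume $x\ge y\ge z$. Then $s=x+y$ and $d=x-y$ are nonnegative.

Fix $z$ and write $K=U(s,d)$. We show that $U>0$ on the whole quadrant $s,d\ge0$. Lemma 1 gives

$$
U_{sd}=cU,\qquad c=\tfrac14\bigl(V(x)-V(y)\bigr)=d\Bigl(\tfrac14V'(s/2)+\tfrac12sd^2\Bigr).
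$$

By (7), $c\ge0$ on the quadrant and $c>0$ in its interior.

As $s+d\to\infty$ in the quadrant, both $r$ and $r+e_1$ tend to infinity. Thus $\sqrt r\,(r+e_1)^\alpha J\to\sqrt\pi$ in (13), and $U>0$ outside a compact set. Also, $U$ and its derivatives are $O(e^{-r^3/2})$. Therefore

$$
U(s_0,d_0)=\int_{s_0}^\infty\!\int_{d_0}^\infty cU.
$$

If $U\le0$ somewhere in the quadrant, choose such a point $(s_0,d_0)$ with $s_0+d_0$ maximal. The right side is then positive, a contradiction.

This proves assertion 2 and the bound $b_*(\alpha)\le-\frac32\alpha^{2/3}$.

### Step 3. The lower bound

Fix $\theta\ge0$, let $\alpha\ge1$, and put

$$
\sigma=\tfrac32\alpha^{1/3},\qquad
\xi=-\tfrac34\alpha^{2/3}-\theta\alpha^{-1/12},\qquad
t=\alpha^{1/3}\bigl(v-\tfrac12\bigr).
$$

The integrand of (4) becomes a positive constant times $\exp(\alpha f(v)+\theta\alpha^{1/4}v)$, where

$$
f(v)=v-\tfrac12v^2+\tfrac13v^3-\log(1+v),\qquad f'(v)=\frac{v^3}{1+v}.
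$$

Deform the contour to the pair of rays $\arg v=\pm\pi/4$, oriented upwards, and call this contour $\mathcal L$. The deformation is allowed because $\operatorname{Re}t^3\le-2\rho(\operatorname{Im}t)^2$ when $\rho\le\operatorname{Re}t\le|\operatorname{Im}t|$. Along each ray,

$$
\frac{d}{d|v|}\operatorname{Re}f(v)=-|v|^3\operatorname{Re}\frac1{1+v}\le-\frac{|v|^3}{\sqrt2\,(1+|v|)}.
$$

With $v=\alpha^{-1/4}u$, this gives

$$
\operatorname{Re}\,\alpha f(v)\le-\frac{|u|^4}{4\sqrt2\,(1+|u|)}.
$$

By dominated convergence, as $\alpha\to\infty$ a positive multiple of $F_\alpha(\sigma,\xi)$ tends to

$$
Y(\theta)=\frac1{2\pi i}\int_{\mathcal L}e^{u^4/4+\theta u}\,du.
$$

Integration by parts gives $Y'''=-\theta Y$. For $j=0,1$,

$$
Y^{(j)}(0)=\frac1\pi\sin\frac{(j+1)\pi}4\int_0^\infty u^je^{-u^4/4}\,du>0.
$$

Suppose $Y\ge0$ on $[0,\infty)$. Then $Y''$ is nonincreasing there. It cannot become negative, since that would force $Y\to-\infty$. So $Y$ is convex, and $Y\ge Y(0)>0$. But then $Y'''\le-\theta Y(0)$ forces $Y''\to-\infty$, a contradiction.

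Hence $Y(\theta_0)<0$ for some $\theta_0>0$. By (16),

$$
b_*(\alpha)\ge-\tfrac32\alpha^{2/3}-\theta_0\alpha^{-1/12}
$$

for all large $\alpha$. By monotonicity, $b_*$ is finite on $[0,\infty)$. This proves assertion 3.

### Step 4. Negative $\alpha$

Let $\alpha<0$, fix $\theta\in\mathbb R$, and put $\sigma=-\lambda$ and $\xi=\lambda^2+\theta\sqrt\lambda$ with $\lambda>0$. The factor $(t+\sigma)^{-\alpha}$ is continuous at its branch point, so we may integrate along $t=\lambda+i\tau/\sqrt\lambda$. As $\lambda\to\infty$, a positive multiple of $F_\alpha(\sigma,\xi)$ tends to

$$
D(\theta)=\int_{\mathbb R}e^{-i\theta\tau}h(\tau)\,d\tau,\qquad h(\tau)=e^{-\tau^2}(i\tau)^{-\alpha}.
$$

As $\varepsilon\downarrow0$, we have $\int D(\theta)e^{-\varepsilon\theta^2}d\theta\to2\pi h(0)=0$. If $D$ were nonnegative, it would vanish identically, and so would $h$. Thus $D(\theta)<0$ for some $\theta$.

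Since $\xi-\sigma^2/3\to+\infty$, the supremum in (16) is $+\infty$. This proves assertion 1. ∎

## 4. Proof of Theorem 3

In the spirit of Riemann's method, we show that both sides of (10) solve the same Cauchy problem. Fix $a$. For distinct $x_0,\ldots,x_g$, put

$$
\Pi_i=\prod_{j\ne i}(x_i-x_j),\qquad
\mathcal D=\sum_{i=0}^g\frac1{\Pi_i}\bigl(\partial_i^2-Q(x_i)\bigr),\qquad \partial_i=\frac{\partial}{\partial x_i}.
$$

By Lagrange interpolation, $\sum_iT(x_i)/\Pi_i$ is the coefficient of $X^g$ in $T$ whenever $\deg T\le g$. Likewise,

$$
\sum_i\frac1{\Pi_i}=0,\qquad \sum_i\frac1{\Pi_i(X-x_i)}=\prod_i\frac1{X-x_i}. \tag{18}
$$

### 4.1. The kernel identity

Write $\nu(t)=(1+Q_{2g+2}t^2)^{1/2}$.

**Lemma 2.** *Let $q$ be a fixed monic polynomial of degree $g$, and let $G=G(t,Nq)$. Then*

$$
\mathcal DG=\Bigl(t\partial_t-\frac{g-1}2\Bigr)\frac{\nu G}{t}.
$$

*Proof.* Put $P=Nq$ and

$$
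v=\sum_{k\ge0}\binom{1/2}{k}t^{2k-1}Q^kP^{1/2-k}.
$$

Then $v^2=Q+t^{-2}P$, and the leading term of $v$ is $(\nu/t)X^{g+1}$. Since $\partial_iP=-P/(X-x_i)$, termwise differentiation gives

$$
t\partial_tS=-2\operatorname{res}v,\qquad
\partial_iS=-\operatorname{res}\frac v{X-x_i},\qquad
\partial_iv=\frac{t\partial_tv}{2(X-x_i)}.
$$

For any Laurent series $f$, we have $\operatorname{res}\frac f{X-c}=[f]_+(c)$ and $\operatorname{res}\frac f{(X-c)^2}=[f]_+'(c)$. Hence

$$
\partial_iS=-[v]_+(x_i),\qquad \partial_i^2S=-\bigl[v+\tfrac t2\partial_tv\bigr]_+'(x_i).
$$

Since $P(x_i)=0$, it follows that $e^{-S}(\partial_i^2-Q(x_i))e^S=T(x_i)$, where

$$
T=[v]_+^2-Q-t^{-2}P-\bigl[v+\tfrac t2\partial_tv\bigr]_+'.
$$

Now

$$
[v]_+^2-v^2=-2\frac\nu t(\operatorname{res}v)X^g+O(X^{g-1}).
$$

So $T$ is a polynomial of degree at most $g$. Taking its coefficient of $X^g$ gives

$$
\frac{\mathcal DG}G=\nu\,\partial_tS-\frac{g+1}2\Bigl(\frac\nu t+\partial_t\nu\Bigr).
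$$

This is the asserted identity, because $\nu G/t=t^{-1}\nu^{-(g+1)/2}e^S$. ∎

### 4.2. Coordinates on the space of polynomials

Put $B(\epsilon)=\sum_{k=2}^g\epsilon_k\epsilon_{g+2-k}$, so that $B(\zeta)=|\zeta|^2$ on $\mathcal E$. Write $q=q_{\gamma,\epsilon}=X^g+q_1X^{g-1}+\cdots+q_g$ and $x=(x_0,\ldots,x_g)$.

**Lemma 3.** *We have $q_1=2\gamma-a-\sum_ix_i$. For $k\ge2$, the difference $q_k-2\epsilon_k$ is a polynomial in $a,x,\gamma,\epsilon_2,\ldots,\epsilon_{k-1}$. Moreover,*

$$
2\operatorname{res}\sqrt{Nq}=N(\gamma)-B(\epsilon). \tag{19}
$$

*Proof.* The first two statements follow by expanding (9).

For (19), put $\widetilde R=\sqrt{(X-\gamma)q/X^{g+1}}$. By (9),

$$
\widetilde R-R=\sum_{k=2}^g\epsilon_kX^{-k}+O(X^{-g-1}).
$$

Therefore $\operatorname{res}X^{g+1}(\widetilde R-R)^2=B(\epsilon)$. On the other hand,

$$
X^{g+1}(\widetilde R-R)^2=(X-\gamma)q-2\sqrt{Nq}+\frac N{X-\gamma}.
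$$

Taking residues proves (19). ∎

### 4.3. The inner integrals

Call a function *admissible* if it has the form

$$
A(t,\epsilon)=t^{-l}e^{(n-B(\epsilon))/t}\,\Phi(t,\epsilon),
$$

where $l\ge0$ is an integer, $n\in\mathbb C$, and $\Phi$ is holomorphic on $\{|t|<\delta\}\times\mathbb C^{g-1}$ for some $\delta>0$. We allow $n$ and $\Phi$ to depend holomorphically on parameters. Derivatives of admissible functions are admissible. Define

$$
\langle A\rangle=\int_{\mathcal E}\Biggl(\oint A(\tau^2,\tau\zeta)\frac{d\tau}{2\pi i\tau}\Biggr)d\zeta.
$$

**Lemma 4.** *The inner integral is $O(e^{-|\zeta|^2/2})$, locally uniformly in the parameters. In particular, $\langle A\rangle$ is holomorphic in them and may be differentiated under the integrals. Furthermore:*

1. $\langle\partial_{\epsilon_k}A\rangle=0$ *for $2\le k\le g$;*
2. $\bigl\langle(t\partial_t-\frac{g-1}2)A\bigr\rangle=0$;
3. *if $l=0$ and $n=0$, then $\langle A\rangle=\Phi(0,0)$.*

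*Proof.* We have

$$
A(\tau^2,\tau\zeta)=\tau^{-2l}e^{n/\tau^2-|\zeta|^2}\Phi(\tau^2,\tau\zeta),
$$

and the contour integral does not depend on the radius. For large $|\zeta|$, choose $|\tau|=M/|\zeta|$, where $M\ge1$ and $M^2\ge4|n|$. On this circle $\Phi$ is bounded uniformly in $\zeta$, and $|e^{n/\tau^2}|\le e^{|\zeta|^2/4}$. This proves the estimate. The same estimate holds if any fixed power of $\tau$ is inserted.

For (1), the inner integral equals

$$
\partial_{\zeta_k}\oint A(\tau^2,\tau\zeta)\frac{d\tau}{2\pi i\tau^2}.
$$

The function being differentiated is entire in $\zeta$, and it decays rapidly on $\mathcal E$ together with its derivatives. Since $\mathcal E$ spans $\mathbb C^{g-1}$ over $\mathbb C$, the operator $\partial_{\zeta_k}$ is a complex linear combination of derivatives along $\mathcal E$. So the integral over $\mathcal E$ vanishes.

For (2), the function $\tau\partial_\tau[A(\tau^2,\tau\zeta)]$ has zero constant term in $\tau$. Hence

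$$
\Bigl\langle 2t\partial_tA+\sum_k\epsilon_k\partial_{\epsilon_k}A\Bigr\rangle=0.
$$

Applying (1) to $\epsilon_kA$ gives $\langle\epsilon_k\partial_{\epsilon_k}A\rangle=-\langle A\rangle$, and (2) follows.

Statement (3) follows from Cauchy's formula and the normalisation of $d\zeta$. ∎

### 4.4. The Cauchy problem

For a monic polynomial $q$ with roots $y_1,\ldots,y_g$, put $\Psi(q)=\prod_j\psi(y_j)$. This is a symmetric entire function of the roots, so it is entire in the coefficients of $q$.

By (8) and (19), $G(t,Nq)\Psi(q)$ with $q=q_{\gamma,\epsilon}$ is admissible, with

$$
l=0,\qquad n=N(\gamma),\qquad \Phi(0,0)=\Psi(q_{\gamma,0}).
$$

Use $q_1$ in place of $\gamma$ as a parameter, and define the entire function

$$
\mathcal M(x,q_1)=\bigl\langle G(t,Nq)\Psi(q)\bigr\rangle.
$$

**The interior equation.** Let $\partial_i$ denote differentiation at fixed $q$, and $\partial_i'$ differentiation at fixed $(q_1,\epsilon)$. The change of variables in Lemma 3 is triangular with constant diagonal and does not involve $t$. Therefore

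$$
\partial_i=\partial_i'+\sum_kc_{ik}\partial_{\epsilon_k},
$$

where each $c_{ik}$ is a polynomial independent of $\epsilon_k$. Lemma 4(1) now gives $\partial_i\langle A\rangle=\langle\partial_iA\rangle$ for every admissible family $A$. By Lemma 2 and Lemma 4(2),

$$
\mathcal D\mathcal M=\Bigl\langle\Bigl(t\partial_t-\frac{g-1}2\Bigr)\frac{\nu G\Psi}{t}\Bigr\rangle=0. \tag{20}
$$

**The endpoints.** The right side of (10) is

$$
I_a(x)=\frac12\int_{\ell_-(x)}^{\ell_+(x)}\mathcal M(x,q_1)\,dq_1,
$$

where

$$
\ell_-=a-\sum_ix_i,\qquad \ell_+=2x_0-a-\sum_ix_i.
$$

Consider either endpoint $\ell$. Put $\delta_i=\partial_i\ell\in\{1,-1\}$ and $\beta(x)=\mathcal M(x,\ell(x))$. Up to the factor $\pm\frac12$, this endpoint contributes

$$
2\delta_i\partial_i\beta-(\partial_{q_1}\mathcal M)(x,\ell(x))
$$

to $\partial_i^2I_a$. The last term is independent of $i$, so it disappears from $\mathcal DI_a$ by (18). In view of (20), we will have $\mathcal DI_a=0$ once we show that

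$$
Z\beta=0,\qquad Z=\sum_i\frac{\delta_i}{\Pi_i}\partial_i.
$$

The endpoints correspond to $\gamma=a$ and $\gamma=x_0$. In both cases $N(\gamma)=0$, so Lemma 4(3) gives

$$
\beta=\Psi([L]_+),\qquad L=\frac N{(X-\gamma)^2}=(X-a)^{\pm1}\prod_i(X-x_i)^{-\delta_i}.
$$

Thus $\partial_iL=\delta_iL/(X-x_i)$. By (18),

$$
ZL=\frac L{\prod_i(X-x_i)}=\frac{X-a}{(X-\gamma)^2}=O(X^{-1}).
$$

Hence $Z$ annihilates every coefficient of $[L]_+$, and $Z\beta=0$. We conclude that $\mathcal DI_a=0$.

**The Cauchy data.** On $x_0=a$, both endpoints correspond to $\gamma=a$, and $L=\prod_{i=1}^g(X-x_i)$. Therefore

$$
I_a=0,\qquad \partial_0I_a=\prod_{i=1}^g\psi(x_i)\qquad\text{on }x_0=a.
$$

The left side of (10) has the same Cauchy data and is annihilated by every summand of $\mathcal D$.

Near a point where $x_0=a$ and the $x_i$ are distinct, $\mathcal D$ has holomorphic coefficients, and the coefficient of $\partial_0^2$ is nonzero. By uniqueness in the Cauchy–Kovalevskaya theorem, the two sides of (10) agree near that point. Both sides are entire in $x$, so they agree everywhere. This proves (10).

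**Proof of (11) and (12).** Formula (11) follows from

$$
\psi(x_0)=\psi'(a)\varphi(x_0,a)-\psi(a)\,\partial_a\varphi(x_0,a).
$$

For (12), let $\chi$ be a growing solution with $\psi\chi'-\psi'\chi=1$. Then

$$
\varphi(x_0,a)=\psi(a)\chi(x_0)-\chi(a)\psi(x_0).
$$

By (2), $\chi'/\chi\sim-\psi'/\psi$ at $+\infty$, so $\psi'\chi\to-\frac12$. Also $\psi'\psi\to0$ and $\psi'\sim\omega_Q'$. Hence

$$
2\omega_Q'(a)\varphi(x_0,a)\to\psi(x_0)\qquad(a\to+\infty),
$$

and (12) follows from (10). ∎
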